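\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the limit shape formula for the\\
generalized Sepp\"al\"ainen--Johansson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study directed first-passage percolation in which a coin toss at each vertex
sets the weight of one incoming edge to zero. Ransford proved that the limit
shape is the larger of the two shapes obtained by keeping only the horizontal or
only the vertical weights. We prove this in one page, from a deterministic
comparison and the variance of a binomial random variable. A separate estimate
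shows that the formula already holds before the limit, up to a logarithmic error.
Ransford's fluctuation theorem and its functional version follow.
\end{abstract}

\section{Introduction}

Attach to the vertices $v$ of $\ZZ_{\ge0}^2$ three mutually independent i.i.d.\
families $\{B_v\}$, $\{\xi_v\}$ and $\{\eta_v\}$. The $B_v$ are Bernoulli($p$)
with $0\le p\le1$, and the $\xi_v$ and $\eta_v$ are non-negative and integrable.
Direct all edges up or right, and weight them as follows.
\begin{itemize}
\item The horizontal edge into $v$ has weight $B_v\xi_v$. We call it \emph{free}
if $B_v=0$.
\item The vertical edge into $v$ has weight $(1-B_v)\eta_v$. We call it
\emph{free} if $B_v=1$.
\end{itemize}
All other edges are \emph{paid}. Free edges have weight $0$, and exactly one free
edge enters each vertex off the axes. Write $S(\gamma)$ for the total weight of a
directed path $\gamma$. The \emph{first-passage value} $F(v)$ is the minimum of
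$S(\gamma)$ over directed paths from the origin to $v$.

Define $F_H$ in the same way after setting all vertical weights to $0$, and $F_V$
after setting all horizontal weights to $0$. These are two instances of the
Sepp\"al\"ainen--Johansson (SJ) model, and
\begin{equation}\label{eq:lower}
\max(F_H,F_V)\le F.
\end{equation}
The \emph{limit shape} is the deterministic almost sure limit
\[
f(x,y)=\lim_{n\to\infty}\frac{F(\lfloor nx\rfloor,\lfloor ny\rfloor)}{n},
\qquad x,y\ge0,
\]
given by the subadditive ergodic theorem. The shapes $f_H$ and $f_V$ are defined
likewise.

For the SJ model with Bernoulli weights, Sepp\"al\"ainen \cite{Sep} computed the
limit shape, Johansson \cite{Joh} found Tracy--Widom fluctuations, and Dauvergne,
Nica and Vir\'ag \cite{DNV} proved convergence to the Airy process. The model $F$
with exponential weights is due to Barraquand and Corwin \cite{BC}. With $p=1/2$
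and $\xi_v=\eta_v=1$ it is, after reversing the edges, the random walk web
distance of Vet\H{o} and Vir\'ag \cite{VV}.

Ransford \cite{Ran} treated general weights and proved that $f=\max(f_H,f_V)$. He
first shows, through recursions for the increments, that $F$ becomes $F_H$ when
the weights on the $y$-axis are erased. He must then show that geodesics for
$F_H$ leave that axis after $o(n)$ steps. This takes a reversal of the model, a
large deviation bound, Sepp\"al\"ainen's explicit formula and the convexity of
the limit shapes. We know of no other proof.

Our comparison, Lemma \ref{le:compare}, is a variant of his first step. A related
identity for unit weights and $p=1/2$ is given by Ransford, Vet\H{o} and Vir\'ag
\cite[Proposition 2.1]{RVV}. The change we make is to use an \emph{arbitrary
path} as the boundary, in place of the axis. The error is then at most the weight
of that path, wherever the geodesics go. Following free edges gives a cheap path,
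and the whole second step disappears.

\section{Main results}

The first result is the limit shape theorem of \cite{Ran}.

\begin{theorem}\label{th:shape}
For all $x,y\ge0$,
\[
f(x,y)=\max(f_H(x,y),f_V(x,y)).
\]
More precisely, $f(x,y)=f_H(x,y)$ if $px\ge(1-p)y$, and $f(x,y)=f_V(x,y)$ if
$px\le(1-p)y$.
\end{theorem}

Section \ref{sec:shape} contains the entire proof. It uses no property of the
limit shapes other than their definition.

Simulations reported in \cite{Ran} suggest that \eqref{eq:lower} is close to an
equality at finite distances. The next result confirms this. For $v=(i,j)$ call
$|v|=i+j$ the \emph{level} of $v$, and put $\mu=\max(\EE\xi_v,\EE\eta_v)$.

\begin{theorem}\label{th:log}
For every integer $L\ge0$,
\begin{equation}\label{eq:log}
\EE\max_{|v|\le L}\bigl[F(v)-\max(F_H(v),F_V(v))\bigr]\le19\mu\log(L+1).
\end{equation}
Moreover, let $\delta>0$ and
$C_\delta=\{(i,j)\in\ZZ_{\ge0}^2:pi-(1-p)j\ge\delta(i+j)\}$. Then the random
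variables
\begin{equation}\label{eq:cone}
\frac1{\log L}\,\max_{v\in C_\delta,\ |v|\le L}\bigl[F(v)-F_H(v)\bigr],
\qquad L\ge2,
\end{equation}
form a tight family.
\end{theorem}

Thus, for any weights, a limit theorem for $F_H$ in $C_\delta$ on a scale much
larger than $\log L$ is also a limit theorem for $F$. In particular we recover
the second theorem of \cite{Ran}, which is the case $q=p$ of the following.

\begin{theorem}\label{th:TW}
Let $B_v\xi_v$ be Bernoulli($q$) with $0<q<1$, and let $x,y>0$ satisfy
$qx>(1-q)y$. Put
\[
\chi=\Bigl(\frac{q(1-q)}{xy}\Bigr)^{1/6}
\bigl(\sqrt{qx}-\sqrt{(1-q)y}\bigr)^{2/3}
\bigl(\sqrt{(1-q)x}+\sqrt{qy}\bigr)^{2/3}.
\]
Then, with $TW_{GUE}$ the GUE Tracy--Widom law,
\begin{equation}\label{eq:TW}
\frac{nf(x,y)-F(\lfloor nx\rfloor,\lfloor ny\rfloor)}{\chi n^{1/3}}
\Rightarrow TW_{GUE}.
\end{equation}
\end{theorem}

For this theorem only, we use the known one-point result for the SJ model.

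\begin{theorem}[{\cite[Section 5.1]{Joh}}]\label{th:Joh}
Under the hypotheses of Theorem \ref{th:TW}, the convergence \eqref{eq:TW} holds
with $F_H$ and $f_H$ in place of $F$ and $f$.
\end{theorem}

The statement in \cite{Ran} has the opposite sign in \eqref{eq:TW}, and the
exponent $1/3$ in the first factor of $\chi$. These appear to be misprints: $F_H$
is a constant minus a last-passage value, and $\chi^3$ must be homogeneous of
degree one. Our argument does not depend on the normalization.

Since \eqref{eq:cone} is uniform in $v$, it also transfers the Airy process limit
of \cite[Corollary 6.11]{DNV} from $F_H$ to $F$. The method of \cite{Ran} does
not give this functional version. For unit weights and $p=1/2$, Airy process
limits for the distance to a half-line are proved in \cite{VV}.

\section{Proof of Theorem \ref{th:shape}}\label{sec:shape}

Let $\gamma=(\gamma_0,\dots,\gamma_L)$ be a directed path from the origin, so
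that $\gamma_t$ has level $t$. A vertex $v$ with $|v|\le L$ is \emph{right of
$\gamma$} if its first coordinate is at least that of $\gamma_{|v|}$.

\begin{lemma}\label{le:compare}
If $v$ is right of $\gamma$, then $F(v)\le F_H(v)+S(\gamma)$.
\end{lemma}

\begin{proof}
We use induction on $|v|$. If $v$ lies on $\gamma$, as the origin does, then
$F(v)\le S(\gamma)$. Otherwise the first coordinate of $v=(i,j)$ is strictly
larger than that of $\gamma_{|v|}$. So $i\ge1$, and every predecessor of $v$ is
right of $\gamma$ and satisfies the claim.

If $B_v=1$, the edges into $v$ have the same weights for $F$ as for $F_H$. Let
$u\to v$ be the last edge of an optimal path for $F_H(v)$, and let $\omega$ be
its weight. Then
\[
F(v)\le F(u)+\omega\le F_H(u)+\omega+S(\gamma)=F_H(v)+S(\gamma).
\]
If $B_v=0$, the horizontal edge into $v$ is free, so
\[
F(v)\le F(i-1,j)\le F_H(i-1,j)+S(\gamma)\le F_H(v)+S(\gamma).
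\]
The last inequality holds because we may follow any path to $v$ until it reaches
column $i-1$ and then go straight up to $(i-1,j)$, which adds no horizontal edge.
\end{proof}

\begin{lemma}\label{le:path}
Let $0\le a\le L$ be integers. There is a path $\gamma$ from the origin to
$(a,L-a)$, determined by $\{B_v\}$, with $(K-a)^+$ paid vertical edges and
$(a-K)^+$ paid horizontal edges, where $K$ is Binomial$(L,1-p)$.
\end{lemma}

\begin{proof}
Walk backwards from $(a,L-a)$ along free edges until an axis is reached, and then
along that axis to the origin. The vertex $\gamma_t$ is determined by the $B_v$
with $|v|>t$, so $B_{\gamma_L},\dots,B_{\gamma_1}$ are i.i.d.\ Bernoulli($p$).
Let $K$ be the number of zeros among them. Then $K$ counts the free horizontal
edges and the paid vertical edges of $\gamma$, while $a$ counts all its
horizontal edges. Hence
\[
K-a=\#\{\text{paid vertical edges}\}-\#\{\text{paid horizontal edges}\}.
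\]
All paid edges of $\gamma$ lie on one axis, so one of these two numbers is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape}]
Reflection in the diagonal exchanges the two cases, so assume $px\ge(1-p)y$. Put
$v=(\lfloor nx\rfloor,\lfloor ny\rfloor)$, $L=|v|$ and $a=\lfloor(1-p)L\rfloor$,
and take $\gamma$ from Lemma \ref{le:path}. Since
$(1-p)L\le(1-p)n(x+y)\le nx$, the vertex $v$ is right of $\gamma$. Given
$\{B_v\}$, each paid edge has mean weight at most $\mu$. So by \eqref{eq:lower}
and Lemma \ref{le:compare},
\[
0\le\EE[F(v)-F_H(v)]\le\EE S(\gamma)\le\mu\,\EE|K-a|
\le\mu\bigl(\sqrt{p(1-p)L}+1\bigr).
\]
Divide by $n$ and let $n\to\infty$. Fatou's lemma gives $f(x,y)=f_H(x,y)$, and
$f(x,y)\ge f_V(x,y)$ by \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorems \ref{th:log} and \ref{th:TW}}

To improve the error we only need a cheaper path for Lemma \ref{le:compare}. Let
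$N(v)$ be the least number of paid edges on a path from the origin to $v$, and
let $R_t=\min_{|v|=t}N(v)$.

\begin{lemma}\label{le:log}
For every $t\ge0$ we have $\EE R_t\le19\log(t+1)$.
\end{lemma}

For $p=1/2$, Vet\H{o} and Vir\'ag \cite{VV} proved that $N$ has logarithmic order,
in probability, along the diagonal. The description of the level sets of $N$ by
random walks that push one another also comes from their paper. We combine it
with the classical idea that the logarithm of the norm of a high-dimensional
random walk tends to increase.

\begin{proof}
Let $A_k(t)=\{0\le i\le t:N(i,t-i)\le k\}$ and $W_k(t)=|A_k(t)|$. These sets
increase with $k$, and they are non-empty exactly when $k\ge R_t$. Put
\[
\theta=\frac9{10},\qquad \Phi_t=\sum_{k\ge0}\theta^kW_k(t)^2.
\]
Then $\Phi_0=10$ and $10\,\theta^t\le\Phi_t\le10\,\theta^{R_t}(t+1)^2$. We will
show that $\log\Phi_t$ is a submartingale. This gives
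$\log(10/9)\,\EE R_t\le2\log(t+1)$, which proves the lemma since
$2/\log(10/9)<19$.

Write $B_i$ for $B_{(i,t+1-i)}$, and suppose that $A_k(t)=\{a_k,\dots,b_k\}$ is a
non-empty interval. Then $A_k(t+1)\subseteq\{a_k,\dots,b_k+1\}$. It contains
$a_k+1,\dots,b_k$, because the corresponding vertices have both predecessors in
$A_k(t)$. At the two ends,
\begin{align*}
a_k\in A_k(t+1)&\iff B_{a_k}=1\ \text{ or }\ a_k\in A_{k-1}(t),\\
b_k+1\in A_k(t+1)&\iff B_{b_k+1}=0\ \text{ or }\ b_k\in A_{k-1}(t).
\end{align*}
An empty $A_k(t)$ stays empty. By induction, every $A_k(t)$ is therefore an
interval.

From now on, condition on $\{B_v:|v|\le t\}$, and write $r=R_t$ and $W_k=W_k(t)$.
For $k\ge r$, let $\alpha_k=B_{a_k}$ if $a_k\notin A_{k-1}(t)$, and let
$\beta_k=1-B_{b_k+1}$ if $b_k\notin A_{k-1}(t)$. In the remaining cases let
$\alpha_k$ and $\beta_k$ be new independent Bernoulli variables, with parameters
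$p$ and $1-p$ respectively. The intervals are nested, so no $B_i$ is used twice.
Hence the variables $\Delta_k=\alpha_k+\beta_k-1\in\{-1,0,1\}$ are independent,
and take each of the values $\pm1$ with probability $s=p(1-p)\le1/4$. The rules
above give
\[
W_k(t+1)\ge W_k+\Delta_k\ge0,\qquad k\ge r.
\]
It follows that $\Phi_{t+1}\ge(1+U)\Phi_t$, where
\[
U=\frac1\Psi\sum_{k\ge r}\theta^{k-r}(2W_k\Delta_k+\Delta_k^2),
\qquad
\Psi=\sum_{k\ge r}\theta^{k-r}W_k^2\ge10.
\]
The variable $2W_k\Delta_k+\Delta_k^2$ has mean $2s$ and second moment
$s(8W_k^2+2)\le10sW_k^2$. Therefore
\[
\EE U=\frac{20s}\Psi\le\frac12,\qquad
\Var U\le\frac{10s}\Psi=\frac12\,\EE U,
\qquad\text{and so}\qquad \EE U^2\le\EE U.
\]
It remains to check that $\log(\Phi_{t+1}/\Phi_t)\ge U-U^2$. If $U\ge-1/2$, this
follows from $\log(1+U)\ge U-U^2$. If $U<-1/2$, note that
$A_k(t)\subseteq A_{k+1}(t+1)$ for all $k$, so that $\Phi_{t+1}\ge\theta\Phi_t$,
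while $\log\theta>-3/4>U-U^2$. Thus $\log(\Phi_{t+1}/\Phi_t)$ has non-negative
conditional mean, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:log}]
Choose, as a function of $\{B_v\}$, a path $\gamma$ from the origin to level $L$
with $R_L$ paid edges. By Lemma \ref{le:log},
$\EE S(\gamma)\le19\mu\log(L+1)$. Every $v$ with $|v|\le L$ lies on one side of
$\gamma$ or the other, so Lemma \ref{le:compare} and its reflection in the
diagonal give
\[
F(v)\le\max(F_H(v),F_V(v))+S(\gamma).
\]
This proves \eqref{eq:log}.

Now let $v=(i,j)\in C_\delta$, and apply Lemma \ref{le:path} with endpoint $v$.
If $K\le i$, that path has no paid vertical edge, so $F_V(v)=0$. Since
$i-\EE K=pi-(1-p)j\ge\delta|v|$, Hoeffding's inequality gives
\[
\PP(F_V(v)>0)\le\PP(K>i)\le e^{-2\delta^2|v|}.
\]
This is summable over $v\in C_\delta$, so $Z=\sup_{v\in C_\delta}F_V(v)$ is
almost surely finite by the Borel--Cantelli lemma. The maximum in
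\eqref{eq:cone} is at most $S(\gamma)+Z$, and tightness follows from Markov's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:TW}]
Since $q\le p$, we have $px>(1-p)y$. So $f(x,y)=f_H(x,y)$ by Theorem
\ref{th:shape}, and for some $\delta>0$ the vertex
$v_n=(\lfloor nx\rfloor,\lfloor ny\rfloor)$ lies in $C_\delta$ for all large $n$.
By Theorem \ref{th:log}, $n^{-1/3}(F(v_n)-F_H(v_n))\to0$ in probability. Theorem
\ref{th:Joh} and Slutsky's lemma now give \eqref{eq:TW}.
\end{proof}

\end{document}
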